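\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\EA}{\mathrm{EA}}

\title{Optimal Stopping with Multi-Dimensional Teams:\\ A Tight Matroid Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Gardner and Weinberg~\cite{CGW} study optimal stopping when candidates have many features and the decision maker compares each of them with a ``super candidate'' that combines the best entry seen in every feature. We consider a decision maker who can assemble such a combination. They select a team online, subject to a matroid constraint, and give each member one of the roles that member offers. Each role is a vector of features, and the team is worth the sum of its feature-wise maxima. This is the submodular prophet inequality problem for weighted coverage functions, with a choice of roles.

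We show that the optimal competitive ratio is exactly $1-e^{-1/2}\approx0.393$. The guarantee holds for every matroid, every number of features and every fixed arrival order, and it can be approached in polynomial time. For arbitrary monotone submodular values we obtain the same optimal ratio on all matroids representable over the reals, and $(1-1/e)/2\approx 0.316$ on all matroids. The best earlier guarantee known to us, for candidates with a single role, is $1/7.4\approx0.135$. Our main tool is an online contention resolution scheme for all matroids that has the optimal selection probability $1/2$ and whose output has a log-concave generating polynomial.
\end{abstract}

\section{Introduction}

A candidate who is strong in one respect is often weak in another. Building on the model of loss-averse stopping of Kleinberg, Kleinberg and Oren~\cite{KKO}, Cai, Gardner and Weinberg~\cite{CGW} describe each candidate by a vector of features. Their agent measures every option against the \emph{super candidate}, the coordinate-wise maximum of the vectors seen so far. Since the agent can keep only one candidate, the super candidate is out of reach, and the comparison can cost an unbounded factor in utility.

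Many decision makers respond to this difficulty by selecting several candidates. A department hires a group whose members are expert in different areas, and a retailer opens several stores so that every neighborhood is near one of them. The super candidate of the selected group is then what the decision maker actually receives. How good a super candidate can be assembled online, compared with a prophet who sees all candidates in advance?

If no two candidates ever share a feature, values add up and the answer is known. Under any matroid constraint the online decision maker, or \emph{gambler}, gets half of the prophet's value~\cite{KW}, just as with a single choice~\cite{KS}. Shared features make the value submodular. Rubinstein and Singla~\cite{RS} proved that a constant fraction is still attainable, and Chekuri and Livanos~\cite{CL} raised the constant to $1/7.4$.

The gambler now has two ways to lose. An early selection can block a later one, and two selections can duplicate each other's strengths. Optimal rules for additive values handle the first problem, but their guarantees concern only the marginal probability of each selection. Duplication depends on how the selections are correlated. We construct a rule that has the best possible marginals and covers every feature at least as well as independent Poisson sampling with those marginals would. We then show that the loss which remains is unavoidable.

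\subsection{Summary of Results}

In our model a candidate arrives with a \emph{menu} of vectors, one for each role they could fill. Menus of size one give the arrival model of~\cite{RS}, and all of our positive results apply to that case.\\

\noindent\textbf{The Optimal Ratio.} For every matroid and every number of features, the gambler can obtain a $1-e^{-1/2}$ fraction of the prophet's value (Theorem~\ref{thm:main}). The guarantee holds for each feature separately, it holds against the stronger ex ante benchmark, and the gambler need not know the arrival order. It can be approached in polynomial time (Theorem~\ref{thm:poly}). No larger constant is possible, even for a partition matroid with parts of size two and a known order (Theorem~\ref{thm:hard}).\\

\noindent\textbf{Log-Concave Contention Resolution.} Suppose candidate $t$ independently asks to be selected with probability $x_t$, where $x$ lies in the matroid polytope. We show how to accept an independent set $J$ of requests online so that $m_t=\Pr[t\in J]\ge x_t/2$ and
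\[
\E\Big[\prod_{t\in J}z_t\Big]\le\exp\Big(\sum_t m_t(z_t-1)\Big)\qquad\text{for all } z\ge0
\]
(Theorem~\ref{thm:mu} and Claim~\ref{claim:online}). The right side is the generating function of independent Poisson variables. In particular, the accepted set satisfies Chernoff bounds for both tails.\\

\noindent\textbf{General Submodular Values.} The same rule gives a $(1-1/e)/2$ fraction for every monotone submodular function on every matroid. For matroids representable over $\R$, which include partition, laminar, graphic and transversal matroids, the optimal ratio is again $1-e^{-1/2}$ (Theorem~\ref{thm:sub}).\\

\noindent\textbf{Menus of Size One.} Here $1-e^{-1/2}$ is still optimal against the ex ante benchmark. Against the prophet, no rule beats $0.433$, so the additive guarantee of $1/2$ does not survive (Proposition~\ref{prop:single}). We do not determine the exact constant against the prophet in this special case.

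\subsection{Related Work.}

Online contention resolution schemes were introduced by Feldman, Svensson and Zenklusen~\cite{FSZ}. Their greedy scheme for matroids has selection probability $1/4$, and greedy schemes underlie the submodular prophet inequalities of~\cite{RS,CL}. Lee and Singla~\cite{LS} obtained the optimal selection probability $1/2$, with a guarantee on marginals only. Recent work gives optimal ratios in two neighboring problems: the monotone submodular matroid secretary problem, where the order is random~\cite{ABHM}, and the additive matroid prophet inequality with a single sample~\cite{ABHHMS}.

The closest technique is that of Aminian, Niazadeh and Nuti~\cite{ANN}. They introduce \emph{stationary} schemes, which maintain a simulated solution and replace its coordinates by real ones as elements arrive. Using maximum-entropy distributions, they obtain selection probability $1/2$ for weakly Rayleigh matroids, a class defined by a negative dependence property. Our online procedure is theirs, and the distribution we use for real matroids is a determinantal instance of their approach. Our distribution for general matroids is different. It weights a set by its best completion to a basis, a quantity akin to the remainder in~\cite{KW}. Its log-concavity comes from the theory of Lorentzian polynomials~\cite{BH,ALOV}.

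Our differential inequality for submodular functions is in the style of Calinescu, Chekuri, P\'al and Vondr\'ak~\cite{CCPV}. Qiu and Singla~\cite{QS} study how negative dependence helps submodular objectives. Our hard instances use product set systems like Feige's partition systems~\cite{Feige}.

\subsection{Organization.}

Section~\ref{sec:model} defines the model and states the outside results we need. Section~\ref{sec:example} shows by example where the constant comes from. Section~\ref{sec:results} proves the guarantee, its submodular extensions and its optimality, and Section~\ref{sec:future} lists what remains open. Appendix~\ref{app:omitted} contains two omitted proofs, and Appendix~\ref{app:poly} gives the polynomial-time implementation.

\section{Model and Preliminary}\label{sec:model}

\subsection{Modeling Multi-Dimensional Teams}

\textbf{Candidates and menus.} There are $n$ candidates, $k$ features and a matroid $M=([n],\I)$. Candidate $t$ has a finite nonempty menu $\Sigma_t\subseteq\R^k_+$ of \emph{options}. The menus are drawn independently from known distributions with finite support. Candidates arrive in an order that an adversary fixes beforehand. When $t$ arrives, the gambler sees $t$ and $\Sigma_t$, and irrevocably either rejects $t$ or accepts $t$ with one option $\sigma^{(t)}\in\Sigma_t$. The accepted set $J$ must belong to $\I$.\\

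\noindent\textbf{The value of a team.} The super candidate of the team and the value of the team are
\[
s_j=\max_{t\in J}\sigma^{(t)}_j\quad(j\in[k]),\qquad\qquad \|s\|_1=\sum_{j=1}^k s_j,
\]
where an empty maximum is $0$. The prophet sees all menus and chooses a feasible team of largest value. We write $s^*$ for its super candidate and $\OPT=\E\|s^*\|_1$. Adding members never hurts, so we assume that the prophet always chooses a basis.

Every weighted coverage function is a team value, with one feature for each point to be covered. In Section~\ref{sec:sub} we also allow abstract options, distinct for distinct candidates, with a monotone submodular value $f$ on sets of options and $f(\emptyset)=0$.

\subsection{Preliminaries}

Let $P(M)$ be the convex hull of the indicator vectors of independent sets. For a vector $z$ and a set $J$ we write $z^J=\prod_{t\in J}z_t$ and $z(J)=\sum_{t\in J}z_t$. We abbreviate $J\cup\{t\}$ and $J\setminus\{t\}$ by $J+t$ and $J-t$.

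\begin{definition}[\textbf{Request Rule}]
A request rule gives each candidate a randomized map from their menu to one of its options (a \emph{request}) or to nothing. Different candidates use independent randomness. The probabilities $x_t$ of making a request must satisfy $x\in P(M)$. We write $\pi_t$ for the law of the requested option, given that $t$ makes a request.
\end{definition}

Candidates with $x_t=0$ are always rejected. We delete them and assume that $x>0$.

\begin{definition}[\textbf{Ex Ante Value}]
For a request rule, let $Q_j(\theta)=\sum_t x_t\Pr_{\sigma\sim\pi_t}[\sigma_j>\theta]$. The ex ante value $\EA$ is the maximum over request rules of $\sum_j\int_0^\infty\min\{1,Q_j(\theta)\}\,d\theta$.
\end{definition}

In the \emph{prophet's request rule}, candidate $t$ draws fresh menus for everyone else and requests the option, if any, that the prophet would take from $t$ in the resulting profile. The request of $t$ has the same law as the prophet's choice from $t$. Hence $x$ is a convex combination of bases.

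\begin{claim}\label{claim:ea}
The prophet's request rule has $Q_j(\theta)\ge\Pr[s^*_j>\theta]$. Consequently $\EA\ge\OPT$.
\end{claim}
\begin{proof}
The first statement is a union bound over candidates. Integrate over $\theta$ and sum over $j$.
\end{proof}

\begin{definition}[\textbf{Admissible Distribution}]
Let $\mu$ be a distribution on $\I$, with marginals $m_t=\Pr_{J\sim\mu}[t\in J]$ and generating polynomial $G_\mu(z)=\sum_J\mu(J)z^J$. We call $\mu$ \emph{admissible} for $x$ if
\begin{align}
\mu(J+t)&\le x_t\,\mu(J) &&\text{for all $J$ and all $t\notin J$},\label{eq:ratio}\\
m_t&\ge x_t/2&&\text{for all $t$}.\label{eq:marg}
\end{align}
\end{definition}

Finally, we recall two facts about discrete concavity. Let $e_i$ denote the $i$th unit vector. Consider $\psi:\mathbb Z^U\to\R\cup\{-\infty\}$ whose domain $\{\psi>-\infty\}$ is finite and nonempty. It is \emph{M-concave} if, for all $\alpha,\beta$ in the domain and all $i$ with $\alpha_i>\beta_i$, there is $j$ with $\alpha_j<\beta_j$ such that
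\[
\psi(\alpha)+\psi(\beta)\le\psi(\alpha-e_i+e_j)+\psi(\beta+e_i-e_j).
\]
By symmetric basis exchange, a linear function restricted to the indicator vectors of the bases of a matroid is M-concave. Translates of M-concave functions are M-concave.

\begin{fact}[Murota~{\cite[Theorem 6.13]{Murota}}]\label{fact:agg}
If $\varphi$ is M-concave on $\mathbb Z^U\times\mathbb Z^V$, then its aggregation $\psi(\alpha,\ell)=\max\{\varphi(\alpha,\beta):\sum_{v\in V}\beta_v=\ell\}$ is M-concave on $\mathbb Z^U\times\mathbb Z$.
\end{fact}

\begin{fact}[Br\"and\'en and Huh~{\cite[Theorems 3.14 and 2.30]{BH}}]\label{fact:bh}
If $\psi$ is M-concave and its domain consists of nonnegative vectors, then the homogeneous polynomial $\sum_\alpha e^{\psi(\alpha)}\prod_i z_i^{\alpha_i}/\alpha_i!$ is Lorentzian. Equivalently, it and all of its nonzero partial derivatives are log-concave on the positive orthant.
\end{fact}

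\section{Losing More Than Half: A Motivating Example}\label{sec:example}

The classical hard instance for one choice has a sure candidate followed by a rare and valuable one. We take many copies of it and let the copies share features.

\begin{example}\label{ex:hard}
Fix an integer $h\ge2$. Let $N=h^2$ and $q=N^{-3}$, and let $D$ be a large finite set. There are $N$ positions. Each has one early and one late candidate, of whom at most one may be accepted. All early candidates arrive first. Early candidates are always \emph{live}, and each late candidate is live independently with probability $h/N$.

The two groups use disjoint features. Put $g=N$ for the early group and $g=h$ for the late group. The features of a group are the points $j\in[g]^D$. For $d\in D$ and $c\in[g]$, option $(d,c)$ has entry $g^{-|D|}$ on the features of its group with $j_d=c$, and zero elsewhere. We call $d$ its \emph{direction}.

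Every candidate $t$ draws a set $D_t$ containing each direction independently with probability $q$. Every menu contains the zero vector. A live candidate also offers all $(d,c)$ with $d\in D_t$ and $c\in[g]$.
\end{example}

Within a group, $\ell$ options with a common direction and distinct values of $c$ are worth $\ell/g$. Options with $\ell$ distinct directions are worth only $1-(1-1/g)^\ell$. When $D$ is large, the prophet finds a direction offered by all live candidates. It uses about $h$ positions for the live late candidates and the rest for early ones, and gets almost $2$.

The gambler almost never sees a direction again after using it, and does not know which late candidates will be live. If it fills a fraction $p$ of the positions early, it gets about
\[
(1-e^{-p})+(1-e^{-(1-p)})\le 2\,(1-e^{-1/2}).
\]

To match this bound in general, we must grant each request with probability $1/2$ and duplicate no more than independent selection does. A first attempt is to aim for the distribution $\mu(J)\propto x^J$ on independent sets, which satisfies~\eqref{eq:ratio}. It can fail~\eqref{eq:marg} badly. Take a graph with an edge $uv$ and $\ell$ internally disjoint two-edge paths from $u$ to $v$, and let $x\equiv1/2$. A random forest from $\mu$ contains $uv$ with probability only $4/(12+\ell)$, because some path is usually complete. We will repair this by giving such elements priority, in a way that keeps the generating polynomial log-concave.

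\section{Effects of Shared Features}\label{sec:results}

\subsection{The Guarantee under Adversarial Arrival Order}

\begin{thm}\label{thm:main}
For every matroid and every request rule there is an online algorithm such that, in every fixed arrival order, its team satisfies
\[
\Pr[s_j>\theta]\ge1-e^{-Q_j(\theta)/2}\qquad\text{for all } j\in[k],\ \theta\ge0.
\]
Consequently, the gambler can obtain $\E\|s\|_1\ge(1-e^{-1/2})\,\EA\ge(1-e^{-1/2})\,\OPT$.
\end{thm}

\begin{thm}\label{thm:poly}
Given an independence oracle and an explicit list of the menus and their probabilities, the gambler can obtain $(1-e^{-1/2}-\epsilon)\,\EA$ in time polynomial in the input size and $1/\epsilon$.
\end{thm}

Theorem~\ref{thm:poly} is proved in Appendix~\ref{app:poly}. Theorem~\ref{thm:main} rests on the following statement about matroids.

\begin{thm}\label{thm:mu}
For every matroid $M$ and every positive $x\in P(M)$ there is an admissible distribution $\mu$ such that $G_\mu$ is log-concave on the positive orthant. In particular,
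\begin{equation}\label{eq:poisson}
G_\mu(z)\le\exp\Big(\sum_t m_t(z_t-1)\Big)\qquad\text{for all }z\in\R^n_+.
\end{equation}
\end{thm}

We first explain how a distribution satisfying~\eqref{eq:ratio} is produced online, following~\cite{ANN}.

\begin{definition}[Replacement algorithm]
Before any arrival, draw $J\sim\mu$. When candidate $t$ arrives, put $K=J-t$ and
\[
\rho=\frac{\mu(K+t)}{\mu(K)+\mu(K+t)}.
\]
If $t$ makes a request, accept it with probability $\rho/x_t$. Set $J=K+t$ if $t$ is accepted, and $J=K$ otherwise.
\end{definition}

\begin{claim}\label{claim:online}
If $\mu$ satisfies~\eqref{eq:ratio}, the replacement algorithm is feasible and the accepted set has law $\mu$. Given the accepted set, the accepted options are independent with laws $\pi_t$.
\end{claim}
\begin{proof}
By~\eqref{eq:ratio} we have $\rho\le x_t$. The request of $t$ is independent of the current $J$, so $t$ is accepted with conditional probability $\rho$. Each step therefore resamples one coordinate of $J$ from its conditional law under $\mu$, and $J$ keeps the law $\mu$. The accepted candidates are exactly the members of $J$ that have arrived. They form an independent set, which at the end is all of $J$. The evolution of $J$ depends only on which candidates make requests and on the algorithm's own coins. This gives the last statement.
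\end{proof}

We now construct $\mu$. For a vector of \emph{priorities} $a\in\R^n_+$ and $J\in\I$, define
\[
W_a(J)=\max\{a(B): B\supseteq J\text{ is a basis}\},\qquad
Z(a)=\sum_{J\in\I}x^Je^{W_a(J)},\qquad
\mu_a(J)=\frac{x^Je^{W_a(J)}}{Z(a)}.
\]
Thus a set is penalized by the amount of priority it displaces. Since $W_a(J+t)\le W_a(J)$, every $\mu_a$ satisfies~\eqref{eq:ratio}.

\begin{lemma}\label{lem:lc}
For every $a$, the polynomial $G_{\mu_a}$ is log-concave on the positive orthant.
\end{lemma}
\begin{proof}
Let $r$ be the rank of $M$. Add a parallel copy $t'$ of each element $t$, and give both the weight $a_t$. The weight function on the bases of this larger matroid is M-concave. Aggregate the coordinates of the copies using Fact~\ref{fact:agg}. The result has domain $\{(\one_J,r-|J|):J\in\I\}$ and takes the value $W_a(J)$ there.

For an integer $d\ge n$, translate the last coordinate by $d-r$ and apply Fact~\ref{fact:bh}, with a variable $w$ for that coordinate. Substitute $x_tz_t$ for $z_t$ and $dw$ for $w$, and multiply by $d!/d^d$. This shows that
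\begin{equation}\label{eq:Hd}
H_d(z,w)=\sum_{J\in\I}c_d(|J|)\,x^Je^{W_a(J)}z^Jw^{d-|J|},\qquad c_d(\ell)=\prod_{i=0}^{\ell-1}\Big(1-\frac id\Big),
\end{equation}
is Lorentzian. In particular, $H_d(z,1)$ is log-concave. As $d\to\infty$ it converges to $Z(a)G_{\mu_a}(z)$.
\end{proof}

It remains to find priorities that give the right marginals. We do this by local search on the potential
\[
L(a)=\log Z(a)-\tfrac12W_a(\emptyset)-\tfrac12\langle a,x\rangle .
\]
The next two claims say that $L$ is bounded below, and that raising the priority of an under-served candidate decreases it.

\begin{claim}\label{claim:bounded}
$L(0)\le n$, and $L(a)\ge-n/2$ for all $a\in\R^n_+$.
\end{claim}
\begin{proof}
First, $Z(0)\le\prod_t(1+x_t)\le e^n$. Next, keeping only the term $J=\emptyset$ gives $\log Z(a)\ge W_a(\emptyset)$. Keeping only the term of an independent set $I$ gives $\log Z(a)\ge a(I)+\sum_{t\in I}\log x_t$. Since $x\in P(M)$, we may average this over a random $I$ with marginals $x$:
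\[
\log Z(a)\ge\langle a,x\rangle+\sum_tx_t\log x_t\ge\langle a,x\rangle-n.
\]
The mean of the two lower bounds on $\log Z(a)$ proves the claim.
\end{proof}

\begin{claim}\label{claim:step}
Let $0<\delta\le1$, and let all entries of $a$ be nonnegative integer multiples of $\delta$. If the marginal of $t$ under $\mu_a$ satisfies $m_t<x_t/2-3\delta$, then $L(a+\delta e_t)<L(a)-2\delta^2$.
\end{claim}
\begin{proof}
Let $\mathcal D$ be the family of $J\in\I$ for which some basis attaining $W_a(J)$ contains $t$. It includes every independent set containing $t$. Put $p=\mu_a(\mathcal D)$, and let $b=1$ if $\emptyset\in\mathcal D$ and $b=0$ otherwise.

All basis weights are multiples of $\delta$. Raising $a_t$ by $\delta$ therefore raises $W_a(J)$ by $\delta$ when $J\in\mathcal D$, and leaves it unchanged otherwise. Using $e^\delta-1\le\delta+\delta^2$, we get
\[
L(a+\delta e_t)-L(a)=\log\big(1+(e^\delta-1)p\big)-\delta\,\frac{b+x_t}{2}\le\delta\Big(p-\frac{b+x_t}2\Big)+\delta^2 .
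\]
It suffices to show that $p<(b+x_t)/2-3\delta$.

Suppose $b=1$. If $J\in\mathcal D$ and $t\notin J$, then $J+t$ is independent and $W_a(J+t)=W_a(J)$. So $\mu_a(J+t)=x_t\mu_a(J)$. These sets $J$ have total mass $p-m_t$, and summing over them gives $m_t\ge x_t(p-m_t)$. Hence
\[
p\le\frac{1+x_t}{x_t}\,m_t<\frac{1+x_t}2-3\delta .
\]

Suppose $b=0$. Then $t$ is spanned by $H=\{u:a_u>a_t\}$, since otherwise the greedy algorithm could put $t$ in a maximum-weight basis. Let $B$ be any basis containing $t$. As $B-t$ does not span $t$, it fails to span some $u\in H$, and $B-t+u$ is a heavier basis. So $B$ does not attain $W_a(J)$ for any $J\subseteq B-t$. It follows that $\mathcal D$ consists only of sets containing $t$, and $p=m_t<x_t/2-3\delta$.
\end{proof}

We can now prove Theorems~\ref{thm:mu} and~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Fix $\delta\in(0,1]$ and start from $a=0$. As long as some $t$ has $m_t<x_t/2-3\delta$, raise $a_t$ by $\delta$. By Claims~\ref{claim:bounded} and~\ref{claim:step}, this stops within $n/\delta^2$ steps. The final $\mu_a$ satisfies~\eqref{eq:ratio} and has $m_t\ge x_t/2-3\delta$ for all $t$. Its generating polynomial is log-concave by Lemma~\ref{lem:lc}.

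Let $\delta\to0$ along a sequence on which these distributions converge. The limit $\mu$ is admissible and $G_\mu$ is log-concave. At the all-ones vector, $\log G_\mu$ has value $0$ and gradient $m$. A concave function lies below its tangent plane, which gives~\eqref{eq:poisson} for $z>0$. Continuity gives it for $z\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the replacement algorithm with the distribution from Theorem~\ref{thm:mu}. Fix $j$ and $\theta$, and put $q_t=\Pr_{\sigma\sim\pi_t}[\sigma_j>\theta]$. By Claim~\ref{claim:online}, \eqref{eq:poisson} and~\eqref{eq:marg},
\[
\Pr[s_j\le\theta]=G_\mu(1-q_1,\dots,1-q_n)\le\exp\Big(-\sum_tm_tq_t\Big)\le e^{-Q_j(\theta)/2}.
\]
By concavity, $1-e^{-Q/2}\ge(1-e^{-1/2})\min\{1,Q\}$ for all $Q\ge0$. Choose a request rule attaining $\EA$, integrate over $\theta$, sum over $j$, and apply Claim~\ref{claim:ea}.
\end{proof}

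With the prophet's request rule, the same calculation gives $\Pr[s_j>\theta]\ge(1-e^{-1/2})\Pr[s_j^*>\theta]$ for all features and all levels at once.

\subsection{Extension to Submodular Values}\label{sec:sub}

Now let the value be any monotone submodular $f$, and let $\OPT$ be the prophet's expected value. Write $f(o\mid T)=f(T+o)-f(T)$. The next theorem uses the prophet's request rule, and we make no claim about its running time.

\begin{thm}\label{thm:sub}
For every monotone submodular value there is an online algorithm that, in every fixed arrival order, has expected value at least
\begin{enumerate}
\item[(a)] $\frac12(1-1/e)\,\OPT$, for any matroid;
\item[(b)] $(1-e^{-1/2})\,\OPT$, if the matroid is representable over $\R$.
\end{enumerate}
\end{thm}

Part (a) holds for any admissible distribution. Part (b) uses the following lemma, proved in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:dpp}
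Let $M$ be representable over $\R$, and let $x>0$ be a convex combination of its bases. There is an admissible $\mu$ such that, for every $t$ and every nonincreasing set function $\gamma$,
\begin{equation}\label{eq:na}
\E_{J\sim\mu}\big[\one[t\in J]\,\gamma(J-t)\big]\ge m_t\,\E_{J\sim\mu}[\gamma(J-t)].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Run the replacement algorithm with the prophet's request rule and an admissible $\mu$. For the analysis, independently draw $J\sim\mu$, options $o_t\sim\pi_t$, and uniform numbers $\xi_t\in[0,1]$. Put
\[
T_p=\{o_t:t\in J,\ \xi_t\le p\},\qquad \phi(p)=\E f(T_p).
\]
Then $\phi(0)=0$, and by Claim~\ref{claim:online} the gambler's expected value is $\phi(1)$. Differentiating the polynomial $\phi$ gives
\[
\phi'(p)=\sum_t\E\big[\one[t\in J]\,f(o_t\mid T_p-o_t)\big].
\]
For $J$ in the support of $\mu$, let $r_t(J)=\mu(J+t)/(x_t\mu(J))$ if $t\notin J$, and $r_t(J)=0$ if $t\in J$. By~\eqref{eq:ratio} the support is closed under taking subsets and $0\le r_t\le1$. By~\eqref{eq:marg}, $\E\, r_t(J)=m_t/x_t\ge1/2$.

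Independently of everything else, draw the prophet's team $I$, with options $O=\{o^*_t:t\in I\}$. Each $t$ lies in $I$ with probability $x_t$, and then $o_t^*$ has law $\pi_t$. Reindexing the $t$th term above by the set $J-t$ gives
\[
\phi'(p)=\E\sum_{t\in I}r_t(J)\,f(o^*_t\mid T_p).
\]
Let $O_{<t}=\{o_u^*:u\in I,\ u<t\}$, and define
\[
v_t=f(o_t^*\mid O_{<t}),\qquad v_t'=f(o_t^*\mid O_{<t}\cup T_p).
\]
By submodularity and monotonicity, $0\le v'_t\le v_t$ and $v'_t\le f(o^*_t\mid T_p)$. So $\phi'(p)\ge\E\sum_{t\in I} r_t(J)v_t'$. Moreover,
\begin{equation}\label{eq:tele}
\sum_{t\in I}v_t=f(O),\qquad\sum_{t\in I}v'_t=f(O\cup T_p)-f(T_p)\ge f(O)-f(T_p).
\end{equation}

For (a), note that $r_tv'_t\ge r_tv_t-(v_t-v'_t)$, because $r_t\le1$. The set $I$ and the numbers $v_t$ are independent of $J$, so~\eqref{eq:tele} gives $\phi'(p)\ge\frac12\OPT-\phi(p)$. Multiplying by $e^p$ and integrating yields $\phi(1)\ge\frac12(1-1/e)\OPT$.

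For (b), take $\mu$ from Lemma~\ref{lem:dpp} and condition on $O$. For $t\in I$, let $\gamma(J)$ be the average of $v'_t$ over the $o_u$ and $\xi_u$. This is a nonnegative, nonincreasing function of $J$. By~\eqref{eq:na},
\[
\E[r_t(J)\gamma(J)]=\frac1{x_t}\E\big[\one[t\in J]\,\gamma(J-t)\big]\ge\frac{m_t}{x_t}\,\E\gamma(J-t)\ge\frac12\,\E\gamma(J).
\]
Now~\eqref{eq:tele} gives $\phi'(p)\ge\frac12(\OPT-\phi(p))$, and hence $\phi(1)\ge(1-e^{-1/2})\OPT$.
\end{proof}

\subsection{No Improvement Is Possible}

\begin{thm}\label{thm:hard}
For every $\epsilon>0$ there is an instance of the team problem, with a known arrival order and a partition matroid with parts of size two, on which every online algorithm has $\E\|s\|_1\le(1-e^{-1/2}+\epsilon)\,\OPT$. Consequently, Theorems~\ref{thm:main} and~\ref{thm:sub}(b) are tight.
\end{thm}
\begin{proof}
We use Example~\ref{ex:hard}. Some direction lies in all $2N$ sets $D_t$ with probability $1-(1-q^{2N})^{|D|}$. Choose $D$ so that this is at least $1-1/h$. This event is independent of the number $X$ of live late candidates. When it occurs, the prophet can take $\min\{X,h\}$ live late candidates and $N-h$ early ones, all in the common direction and with distinct values of $c$ within each group. Since $X$ has mean $h$ and variance at most $h$, we have $\E\min\{X,h\}\ge h-\sqrt h$. Therefore
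\[
\OPT\ge\Big(1-\frac1h\Big)\Big(2-\frac1h-\frac1{\sqrt h}\Big).
\]

Now fix an online algorithm. Say that a \emph{repeat} occurs if some $D_t$ contains the direction of a previously accepted option. Each $D_t$ is independent of the past, so a repeat has probability at most $(2N)^2q=4/N$. No team is worth more than $2$.

Let $A$ be the number of early candidates accepted, and let $Y$ be the number of live late candidates in the other $N-A$ positions. Without a repeat, all accepted directions are distinct, and the team is worth at most
\[
2-(1-1/N)^A-(1-1/h)^Y.
\]
Given the early phase, $Y$ is binomial with parameters $N-A$ and $h/N$. So the conditional expectation of $(1-1/h)^Y$ is $(1-1/N)^{N-A}$. By the AM--GM inequality,
\[
\E\|s\|_1\le\frac8N+\E\big[2-(1-1/N)^A-(1-1/N)^{N-A}\big]\le\frac8N+2-2(1-1/N)^{N/2}.
\]
As $h\to\infty$, the ratio of this bound to the lower bound on $\OPT$ tends to $1-e^{-1/2}$.
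\end{proof}

Two variants of the example need no choice of roles. The proof is in Appendix~\ref{app:omitted}.

\begin{proposition}\label{prop:single}
Suppose that all menus have size one and $M$ is a partition matroid.
\begin{enumerate}
\item[(a)] No online algorithm guarantees more than a $1-e^{-1/2}$ fraction of $\EA$.
\item[(b)] No online algorithm guarantees more than a $1-\omega<0.433$ fraction of $\OPT$, where $\omega=0.5671\ldots$ solves $\omega=e^{-\omega}$.
\end{enumerate}
\end{proposition}

\section{Conclusion and Directions for Future Work}\label{sec:future}

We determined how well a super candidate can be assembled online under a matroid constraint. Shared features lower the optimal ratio from $1/2$ to $1-e^{-1/2}$, and general matroids are no harder than partition matroids with parts of size two.

Two gaps remain. For arbitrary monotone submodular values on arbitrary matroids, the optimal ratio lies between $0.316$ and $0.394$. An admissible distribution satisfying~\eqref{eq:na} for every matroid would close this gap. For team values with menus of size one, the optimal ratio against the prophet lies between $0.393$ and $0.433$. By Proposition~\ref{prop:single}(a), a better guarantee there would have to use a sharper benchmark than $\EA$. It would also be interesting to restore the loss aversion of~\cite{CGW} and ask how large a team must be to avoid their unbounded loss.

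\appendix

\section{Omitted Proofs of Section~\ref{sec:results}}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:dpp}]
Let $u_1,\dots,u_n$ span $\R^r$ and represent $M$. We rescale these vectors in the standard way (see~\cite{Barthe}). For $a\in\R^n$, put
\[
S(a)=\sum_te^{a_t}u_tu_t^\top,\qquad F(a)=\log\det S(a)-\langle a,x\rangle .
\]
By the Cauchy--Binet formula, $\log\det S(a)\ge\max_Ba(B)-C$, where $B$ ranges over bases and $C$ does not depend on $a$. Also $\max_Ba(B)\ge\langle a,x\rangle$. So the smooth function $F$ is bounded below, and $\nabla F\to0$ along some sequence of points.

The $n\times n$ matrix $\Pi(a)$ with entries $e^{(a_i+a_t)/2}u_i^\top S(a)^{-1}u_t$ is an orthogonal projection of rank $r$. Its diagonal is $x+\nabla F(a)$, and its principal minors vanish on dependent sets. Passing to a subsequence, we get a projection $\Pi$ of rank $r$ with diagonal $x$ whose principal minors $\det\Pi_J$ vanish on dependent sets.

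Let $\mu(J)=2^{-r}\det\Pi_J$. Since $\det(\mathrm{Id}+\Pi)=2^r$, this is the determinantal distribution with kernel $\Pi(\mathrm{Id}+\Pi)^{-1}=\Pi/2$. So $m_t=x_t/2$. Fischer's inequality $\det\Pi_{J+t}\le\Pi_{tt}\det\Pi_J$ gives~\eqref{eq:ratio}.

Finally, a determinantal distribution whose kernel is a positive semidefinite contraction is negatively associated~\cite[Theorem 8.1]{Lyons}: nondecreasing functions of disjoint sets of coordinates have nonpositive covariance. Applying this to $\one[t\in J]$ and $-\gamma(J-t)$ gives~\eqref{eq:na}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
(a) Modify Example~\ref{ex:hard} so that a live candidate offers one uniformly random option $(d,c)$, and any other candidate offers the zero vector. With $|D|\ge N^3$, two candidates share a direction with probability at most $4/N$. So the bound on the gambler in Theorem~\ref{thm:hard} still applies.

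Let each early candidate request with probability $1-h/N$, and let each late candidate request when live. This is a request rule. For $\theta$ below the nonzero entry of feature $j$, it has $Q_j(\theta)=1-h/N$ on early features and $Q_j(\theta)=1$ on late features. Thus $\EA\ge2-1/h$, and we let $h\to\infty$.

(b) Take $N$ positions, $q=N^{-3}$ and a large set $D$. Position $i$ has an early candidate for every $d\in D$. That candidate is independently live with probability $q$. If live it offers the early option $(d,i)$ of Example~\ref{ex:hard}, and otherwise it offers zero. Position $i$ also has a late candidate, worth $\omega$ on a private feature with probability $1/N$ and zero otherwise. At most one candidate per position may be accepted. The early candidates arrive position by position, followed by the late ones.

For large $D$, with probability at least $1-1/N$ some direction is live in every position. The prophet takes all nonzero late candidates, and uses that direction in the other positions. So $\OPT\ge\omega+(1-1/N)^2$.

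When the gambler reaches a position, it has used fewer than $N$ directions. One of them is live there with probability at most $Nq$. So it uses some direction twice with probability at most $1/N$, and the early features are worth at most $1$ in total. If it fills $A$ positions early, its expected late value is at most $\omega(1-A/N)$. Its expected value is therefore at most
\[
\frac1N+\max_{0\le A\le N}\big[1-(1-1/N)^A+\omega(1-A/N)\big].
\]
As $N\to\infty$ this tends to $\max_{p\in[0,1]}[1-e^{-p}+\omega(1-p)]$. The maximum is attained at $p=\omega$ and equals $1-\omega^2$. Dividing by $1+\omega$ gives $1-\omega$.
\end{proof}

\section{Polynomial-Time Implementation}\label{app:poly}

\begin{claim}\label{claim:sample}
Given the numbers $x_t$ and $e^{a_t}$ as rationals, one can sample an independent set within total variation distance $\eta$ of $\mu_a$, in time polynomial in the input size and $1/\eta$.
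\end{claim}
\begin{proof}
Take $d=\lceil 2n^2/\eta\rceil$ in~\eqref{eq:Hd}, so that $1-\eta/2\le c_d(|J|)\le1$. Replace each power $w^\ell$ by the average of the degree-$\ell$ multilinear monomials in new variables $w_1,\dots,w_d$. This operation, called polarization, preserves the Lorentzian property~\cite[Proposition 3.1]{BH}. After normalization, we get a distribution on the $d$-element subsets of $n+d$ elements with a Lorentzian generating polynomial. Its projection to $[n]$ is within $\eta/2$ of $\mu_a$.

For such a distribution, consider the walk that drops a uniformly random element and then adds one with probability proportional to the mass of the resulting set. From a state of mass $\beta$, it comes within $\eta/2$ of stationarity in $d\log(2/(\eta\beta))$ steps~\cite[Theorem 1.1]{ALOV}. Start from the set of all $d$ new elements, which corresponds to $J=\emptyset$. Since $W_a(J)\le W_a(\emptyset)$, this state has mass at least $e^{-n}$. Each step needs only values of $W_a$, which the greedy algorithm computes.
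\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Delete the loops of $M$. A rule attaining $\EA$ is the solution of a linear program. There is a variable for each candidate, menu and option, and one for each feature and each interval between consecutive values of that feature. The constraint $x\in P(M)$ has a polynomial-time separation oracle, so we can solve this program.

Let each candidate follow this rule with probability $1-\epsilon$, request an arbitrary option with probability $\epsilon/n$, and otherwise make no request. The new vector $x$ lies in $P(M)$ and has $x_t\ge\epsilon/n$. Every $Q_j(\theta)$ keeps at least a $1-\epsilon$ fraction of its value.

Choose $\delta\in[\epsilon^2/(20n),\epsilon^2/(10n)]$ such that $e^\delta$ is a rational of polynomial size. Starting from $a=0$, repeat the following round. Estimate all marginals of $\mu_a$ to within $\delta$ using Claim~\ref{claim:sample}. If the estimate for some $t$ is below $x_t/2-4\delta$, raise $a_t$ by $\delta$, and otherwise stop.

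If all estimates are accurate, Claims~\ref{claim:bounded} and~\ref{claim:step} show that there are at most $n/\delta^2$ increases. We impose this cap in any case, so all numbers $e^{a_t}$ have polynomial size. Polynomially many samples make all estimates accurate with probability at least $1-\epsilon$. On that event, the final marginals satisfy
\[
m_t\ge x_t/2-5\delta\ge(1-\epsilon)x_t/2 .
\]
The distribution $\mu_a$ satisfies~\eqref{eq:ratio}, and it satisfies~\eqref{eq:poisson} by Lemma~\ref{lem:lc}. By the proof of Theorem~\ref{thm:main}, the replacement algorithm with $\mu_a$ then has expected value at least $(1-\epsilon)^2(1-e^{-1/2})\,\EA$.

Each online step needs only $W_a(K)$ and, if $K+t$ is independent, $W_a(K+t)$. We draw the initial set using Claim~\ref{claim:sample} with $\eta=\epsilon$. Given any initial set, the expected value is at most that of accepting all requests, which is at most $\EA$ by a union bound. So the sampling error costs at most $\epsilon\,\EA$. The total loss is $O(\epsilon)\,\EA$, and rescaling $\epsilon$ completes the proof.
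\end{proof}

\end{document}
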